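# Breakdown of Two-Term Scaling in Abelian Sandpile Models on Random One Dimensional Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the abelian sandpile on decorated chains whose $L$ cells are independent random graphs. The sand current of an avalanche is governed by a martingale along the chain. We prove that avalanches with $s\sim L^2$ topplings, which give the second term of the Ali–Dhar scaling form, have positive limiting probability if and only if an arithmetic invariant $\kappa$ of the cells is finite. For $\kappa=\infty$ a summability condition gives $\mathrm{Prob}_L(s\ge kL)\asymp k^{-1/3}$, with a cutoff at $s\sim L^{5/2}$. For chains of rings we find the amplitude of this tail and the scaling limit of the whole toppling profile. Without the summability condition the exponents can vary continuously, and some chains are described by no finite sum of scaling forms.

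---

In a conservative sandpile each added grain must eventually reach the boundary, and this forces the mean number of topplings to grow as $L^2$ [1]. The sum rule does not say how the topplings are shared among avalanches. They may come from a finite fraction of system-wide events, from a power law, or from a continuum of scales, as Kadanoff *et al.* proposed [2]. In one dimension these possibilities can be told apart exactly.

The simple chain has the single scale $L^2$ [3]. Ali and Dhar [4] solved periodic chains of doublets and of diamonds, and found two kinds of avalanches, with

$$\mathrm{Prob}_L(s)=L^{-1}f_1(s/L)+L^{-2}f_2(s/L^2).\tag{1}$$

They argued that this form does not depend on the unit cell.

Here we allow arbitrary cells and drop periodicity. Result 1 identifies $f_1$ for every such chain and decides when $f_2$ is present. Results 2 and 3 show that, for a broad class of chains without $f_2$, the function $f_1$ has a power law tail cut off by a form $L^{-3}f(s/L^{5/2})$. Result 4 treats chains of rings outside this class. For example, if a ring has $N$ sites with probability proportional to $e^{-\lambda N}$, and is entered and left at adjacent sites, then

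$$\mathrm{Prob}_L(s\ge kL)\approx k^{-1/(1+z)}\quad\text{up to}\quad s\approx L^{2+1/z},\qquad z=\max(2,1+\lambda).\tag{2}$$

All our statements concern cumulative distributions, averaged over the cells.

Work on one dimensional geometries after [4] has dealt with the steady state of ladders [5], and with avalanches and spanning trees on cylinders [6]. Matter and Nagnibeda [7] used a block decomposition of the one-sink steady state to obtain power laws on self-similar graphs built from rings. The exponent $1/3$ of Brownian areas is known in *directed* sandpiles [8], whereas our topplings are undirected and deterministic. Passing integer currents through glued graphs, and the torsion order $\kappa(H)$ used below, come from tropical Brill–Noether theory [9]. The reflected and absorbed Brownian paths in our limit also describe local times of the true self-repelling motion [10].

We first define the model. A cell $H$ is a finite connected graph, with multiple bonds allowed, and with two distinct terminals $v^-$ and $v^+$. The cells $H_1,\dots,H_L$ are independent and identically distributed, and the number of bonds $|H|$ has finite moments of all orders. They are glued in series at junctions $v_0,\dots,v_L$, of which $v_0$ and $v_L$ are sinks. A site holding at least as many grains as it has bonds topples, sending one grain along each bond. We use the deficit $D(v)=\deg v-1-\text{height}(v)$. Toppling each $v$ a number $u(v)$ of times changes $D$ into $D+\Delta u$, where $\Delta$ is the positive Laplacian.

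One grain is added to the steady state at a uniformly chosen site $x$. Let $u$ count the resulting topplings, and put $s=\sum u$ and $n_c=\max u$. The avalanche splits into waves, each a connected set containing $x$ whose sites topple once [11]. Hence $n_c=u(x)$.

For a cell, let $t$ be the number of spanning trees, $g$ the number of independent cycles, and $r$ the resistance between the terminals. Let $\bar r=\langle r\rangle$, and let $\mu$ be the mean number of sites per cell, counting one terminal. For integer vectors on $H$ write $\xi\sim\xi'$ if $\xi-\xi'=\Delta_Hw$ with $w$ integer. Let $\delta^\pm$ be the unit vectors at the terminals. The torsion order $\kappa(H)$ is the least $k>0$ with $k\delta^-\sim k\delta^+$. It is the least integer current that can cross the cell with all voltages integer. We define $\kappa\le\infty$ as the least common multiple of $\kappa(H)$ over all cells of positive probability.

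Call a chain *regular* if no cell has more than $L^{1/100}$ bonds, and all partial sums of resistances and of site numbers are within $L^{2/3}$ of their means. Irregular chains have probability $O(L^{-\infty})$, meaning smaller than any power of $L$. Since $s$ is bounded by a polynomial in the total number of bonds, they do not affect moments either. Below, $c$ and $C$ are positive constants independent of $L$.

The steady state is uniform on the recurrent configurations. There is one of these in each class modulo topplings, and their number is the number of spanning trees with the sinks merged [1,12]. They are the $D\ge0$ that burn completely from the sinks, where $v$ burns once more than $D(v)$ of its bonds lead to burnt sites. Firing one sink in such a state topples, once each, the sites that burn from that sink alone. Firing both sinks restores the state.

Call $D\ge0$ *reduced at $q$* if $D(q)=0$ and the whole graph burns from $q$. We use two standard facts [12].

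(F1) There are $t$ reduced vectors, and each has total $|D|\le g$. For every integer vector $\xi$ there is exactly one pair $(y,D)$, with $y$ an integer and $D$ reduced, such that $\xi+y\delta_q\sim D$. Thus adding a fixed vector and reducing again permutes the reduced vectors.

(F2) If $D$ is reduced, $w$ is integer and $D+\Delta w\ge0$ away from $q$, then $w$ is smallest at $q$. Otherwise the first site to burn among the minima of $w$ would violate the inequality.

A vector on a cell is *left* or *right* if it is reduced at $v^-$ or at $v^+$, respectively. A vector $D\ge 0$ is a *break* vector if the interior burns from the two terminals together, $D(v^-)=0$, and $D(v^+)$ equals the number of bonds at $v^+$ reached by the fire from $v^-$ while $v^+$ is kept unburnt. By Kirchhoff's formula there are $tr$ break vectors.

Every recurrent state can be written in exactly one way as $D=\sum_mD_m$ off the sinks, with $D_m$ left for $m<b$, break for $m=b$, and right for $m>b$. Indeed, in such a sum the fire from $v_0$ burns the cells before $b$ but not $v_b$. The fire from $v_L$ reaches more than $D_{b+1}(v_b)$ further bonds at $v_b$, so the two fires together burn everything. The first fire determines $b$ and $D_b(v_b)$, so different choices give different states. Their number is $R\prod t_m$, with $R=\sum r_m$, which is the number of recurrent states.

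The index $b$ is the break point of [4]. Given the cells it has probability $r_b/R$, and given $b$ the $D_m$ are independent and uniform.

We now describe how an avalanche spreads. Let $x$ lie in cell $i$. Two recurrent states satisfy $D'=D-\delta_x+\Delta u$ off the sinks if and only if there are integers $Y_0,\dots,Y_L$ with

$$\Delta_{H_m}u=D'_m-D_m+1_{m=i}\,\delta_x+Y_{m-1}\delta^--Y_m\delta^+\tag{3}$$

on every cell. Here $Y_m$ is the sand current through $v_m$, and $u$ need not vanish at the sinks. Solutions on the separate cells glue to a function $u$, unique up to a constant. Let $\phi\in[0,r]$ be the voltage of a unit current from $v^-$ to $v^+$, and let $d_m=u(v_{m-1})-u(v_m)$. Pairing (3) with $1$ and with $\phi$ gives

$$Y_m-Y_{m-1}=|D'_m|-|D_m|+1_{m=i},\qquad d_m=r_mY_{m-1}+\phi\cdot(D'_m-D_m+1_{m=i}\,\delta_x).\tag{4}$$

Take a random cell without a source, a uniform right vector $D$, and an incoming current $y\ge0$. By (F1), Eq. (3) determines a uniform right vector $D'$ and an outgoing current $y'$. By (F2), $y'\ge0$ and $d\ge0$. By (4),

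$$\langle y'\rangle=y,\qquad |y'-y|\le g,\qquad\langle d\rangle=\bar ry,\qquad|d-ry|\le rg.\tag{5}$$

Repeating this step gives a nonnegative martingale, which we call the *current walk*. Its *area* after $\ell$ steps is $A_\ell=d_1+\dots+d_\ell$. Left vectors give a mirror image walk running to the left.

If $\kappa(H)$ divides $y$, then $D'=D$, $y'=y$ and $d=ry$. If it does not, $D=0$ gives $y'>y$. Let $\rho(y)=\langle(y'-y)_+\rangle$, taking the smaller of the values for the two directions. Then $\rho(y)>0$ exactly when $\kappa\nmid y$. We record a lower bound and a definition:

$$\rho(y)\ge\big\langle t^{-1}1_{\kappa(H)\nmid y}\big\rangle,\qquad M(h)=\sum_{1\le y\le h}\frac1{\rho(y)}.\tag{6}$$

Start the walk at $y_0$. The supermartingale $\min(Y,y)$ loses at least $\rho(y)$ on average at each visit to $y$, so the mean number of visits is at most $y_0/\rho(y)$. The walk reaches $[h,\infty)$ with probability at most $y_0/h$. If $\tau_h$ is the exit time from $(0,h)$, the mean area collected up to $\tau_h$ is at most $y_0\bar rhM(h)$, and

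$$\langle\tau_h\rangle\le y_0M(h),\qquad\langle\min(A_\infty,k)\rangle\le y_0\,[\,k/h+\bar rhM(h)\,].\tag{7}$$

To connect the walk with an avalanche, suppose that $x$ is to the left of the break, so that $x\in H_i\setminus\{v_{i-1}\}$ with $i<b$. The other side is symmetric. Leave the cells beyond $i$ unchanged, put $Y_i=0$, and solve (3) leftwards with left vectors. By (F1), (F2) and (4), the source cell emits a leftward current $y_0\in[0,g+1]$ of mean $1$, which then performs the current walk.

This produces a recurrent state $D^*$ with the same conditional law as $D$. It also produces a function $u^*$ that vanishes at $v_0$ and equals a constant $B$ from $v_i$ onwards. Any $w$ varies over a cell by at most $|H|\sum|\Delta_Hw|$. Hence $B$ and $u^*(x)$ both lie between $A_{i-1}$ and $A_{i-1}+C|H_i|^2$.

Let $W_k$ count the topplings when $v_0$ is fired $k$ times in $D^*$, with $W_k(v_0)=k$. Then

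$$u=u^*-B+W_B,\tag{8}$$

because the right side vanishes at both sinks and leads to a recurrent state. Since $W_B\le B$, we get $n_c\le A_{i-1}+C|H_i|^2$.

The same bound holds with $y_0=g+1$ if $x$ is inside the break cell. By (F1), $D_b-\delta_x+(g+1)\delta^-$ is equivalent to a nonnegative vector. The leftward walk then gives a function $w\ge-C|H_b|^2$ with $D-\delta_x+\Delta w\ge0$. Since $u$ is the least nonnegative function with this property [13], we have $u\le w+C|H_b|^2$. In all cases (7) yields

$$\mathrm{Prob}_L(n_c\ge k)\le C\,[\,1/h+hM(h)/k\,]\qquad(h,k\ge1).\tag{9}$$

For lower bounds we must know how long the waves in $W_k$ keep reaching a junction $v_p$. Fix the cells. Given $b>p$, the part beyond $v_p$ is in the steady state of the subchain with sinks $v_p$ and $v_L$, independently of $D_1,\dots,D_p$. Firing $v_p$ permutes the states of this subchain. Call a firing *lossy* if $v_p$ does not get all its grains back, and let $T_p$ be the index of the first lossy firing. A firing that is not lossy leaves the first $p$ cells unchanged. So the first $T_p$ waves from $v_0$ cover all these cells.

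Firing $v_L$ undoes a firing of $v_p$ and returns its loss. The states that follow a lossy firing are therefore those in which the fire from $v_L$ reaches a bond at $v_p$. With $D(v_p)=0$, these are exactly the states reduced at $v_L$. For them, $T_p$ is the number of topplings at $v_p$ when a grain is added there and $v_L$ is the only sink. This is the area $A^+$ of the rightward walk started at $1$. Reduced states with $D(v_p)>0$ have $A^+=0$. Cutting each cycle of the permutation at its lossy firings, as in Kac's recurrence lemma, we obtain

$$\mathrm{Prob}(b>p,\ T_p\le k\mid\text{cells})=R^{-1}\langle\min(A^+,k)\mid\text{cells}\rangle.\tag{10}$$

This identity has two consequences. First, let $b_j$ be the break point after $j$ firings of $v_0$. The event $b_1\le p<b_0$ requires $T_p=1$, so its probability is at most $1/R$. By stationarity $b_0\le p<b_1$ has the same probability. Summing over $p$ and over successive firings gives

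$$\big\langle\max_{j\le k}|b_j-b_0|\ \big|\ \text{cells}\big\rangle\le2kL/R.\tag{11}$$

Second, take $\ell=\lfloor L/4\rfloor$, $\ell<i\le2\ell$ and $p=3\ell$. If $b>p$, $T_p>k$ and $B\ge k$, then (8) gives $u\ge k$ at all junctions from $v_i$ to $v_p$. Using independence and (10),

$$\mathrm{Prob}_L(n_c\ge k,\ s\ge k\ell)\ \ge\ c\,\mathrm{Prob}(A_\ell\ge k)\Big[1-\frac{\langle\min(A^+,k)\rangle}{\bar r\ell}\Big]-O(L^{-\infty}).\tag{12}$$

We can now calculate the distributions. Let $B_\infty$ be the value of $B$ on a half-infinite chain. Here the source cell is weighted by its number of sites, $x$ is uniform in it, and the direction is chosen by a fair coin. Let $\pi=\mathrm{Prob}(B_\infty=\infty)$.

**Result 1.** *The variable $s/L$ converges in law on $[0,\infty]$ to $\mu|\alpha-\beta|B_\infty$, where $\alpha$ and $\beta$ are uniform on $[0,1]$ and the three variables are independent. Moreover*

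$$\lim_{\epsilon\to0}\,\liminf_{L\to\infty}\mathrm{Prob}_L(\epsilon L^2\le s\le L^2/\epsilon)=\pi,$$

*with $0<\pi\le1/\kappa$ if $\kappa<\infty$, and $\pi=0$ if $\kappa=\infty$.*

To prove this, note that states with $\rho(y)>0$ are visited finitely often, and that a nonnegative martingale converges. For $\kappa=\infty$ the walk is therefore absorbed at $0$. For $\kappa<\infty$ it is absorbed at a multiple of $\kappa$. It cannot jump over such a multiple: the implication $y\ge0\Rightarrow y'\ge0$ can be shifted by $\kappa$, and it can be reversed by exchanging $D$ and $D'$. The walk is thus bounded by $y_0+\kappa$, and its limit has mean $1$. This gives $0<\pi\le1/\kappa$, with equality if $y_0\le\kappa$ always.

The positions $i/L$ and $b/L$ tend to $\alpha$ and $\beta$. If the walk is absorbed at $0$, then $B$ and the sum of $u^*$ over the first $i$ cells stay finite. By (11), all $B$ waves in (8) end within $o(L)$ of $b$, with probability tending to one. Thus $s=\mu(b-i)B+o(L)$.

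If the walk survives, $B$ grows linearly in $L$, so $s=O(L^2)$. By (11), the first $\epsilon L$ waves cover half the cells between $i$ and $b$, with probability tending to one as $\epsilon\to0$. This completes the proof.

For $\kappa=\infty$, then, the second term of (1) is absent, and the sum rule must be met by rarer and larger events.

**Result 2.** *Suppose $M(h)=O(h)$. For large $L$ and $1\le k\le cL^{3/2}$,*

$$\mathrm{Prob}_L(n_c\ge k)\asymp\mathrm{Prob}_L(s\ge kL)\asymp k^{-1/3},\qquad\langle s^q\rangle\asymp L^{(5q-1)/2}\quad(q>1/3),\tag{13}$$

*where $\asymp$ means that the ratio lies between two positive constants.*

The upper bounds on the tails follow from (9) with $h=k^{1/3}$, since $s\le CLn_c$ on regular chains.

For the lower bounds take $h$ large and $0<y_0<h$. An exit above $2h$ needs a cell with $g>h$. It contributes at most $\langle\tau_h\rangle\langle2g1_{g>h}\rangle\le y_0/2$ to $\langle Y_{\tau_h}\rangle=y_0$. So the walk exits upwards with probability at least $y_0/4h$. If $h\le c\sqrt L$, then by (7) it does so within $\ell/2$ steps with probability at least $y_0/8h$.

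By Kolmogorov's inequality the walk then stays above $h/2$ for $ch^2$ steps with probability at least $3/4$. Eq. (5) and the law of large numbers now give $\mathrm{Prob}(A_\ell\ge ch^3)\ge c/h$. By (7), the bracket in (12) is at least $1-Ck^{2/3}/L$. This proves the lower bounds on the tails, and $k=cL^{3/2}$ gives the lower bound on the moments.

For odd $q\ge3$, Eq. (5) gives $\langle y'^q\rangle\le y^q+Cy^{q-2}$. By induction $\langle Y_m^q\rangle\le Cm^{(q-1)/2}$. Since $d\le r(1+g)y$, it follows that $\langle n_c^q\rangle\le CL^{(3q-1)/2}$ for these $q$. For general $q>1/3$, integrate the tail bound up to $k=L^{3/2}$ and use a higher odd moment beyond it. This proves (13).

The scaling functions can be found for *necklaces*. Here a cell is a ring of $N\ge2$ bonds, entered and left at sites $N'$ steps apart ($0<N'<N$), followed by a single bond. No site has degree above three, and

$$t=N,\qquad g=1,\qquad r=1+N'(N-N')/N,\qquad\kappa(H)=N/\gcd(N,N').$$

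As $y_0\le2\le\kappa$, Result 1 holds with $\pi=1/\kappa$. The chains of [4] have $(N,N')=(2,1)$ and $(4,2)$, so $\pi=1/2$ for both. For doublets this is the value $3/4-1/4$ found there.

On a necklace cell one reduced vector is zero and the others have total $1$. By (4), away from the source the current rises by one when $D=0\ne D'$, falls by one when $D'=0\ne D$, and is otherwise unchanged. Equality holds in (6), and we set $\rho(-y)=\rho(y)$. Two walks occur.

If $D$ and $D'$ are of the same kind, the walk steps from $y$ to each of $y\pm1$ with probability $\rho(y)$. It is *absorbed* at $0$.

If $D$ is left and $D'$ is right, a rise from $y$ needs $\kappa(H)\nmid y$, and so does a fall to $y$. The edge $\{y,y+1\}$ is then crossed with probability $\rho(y)$ in either direction. If the kinds are exchanged, this probability is $\rho(y+1)$. As $\rho(0)=0$, one edge at the origin is closed, and the walk is *reflected*.

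Assume now that $M(h)/h\to\bar m<\infty$, and put

$$\sigma^2=2/\bar m,\qquad K=\bar r\sigma L^{3/2},\qquad U_L(m/L)=u(v_m)/K,$$

with linear interpolation. Let $\nu$ be the measure of positive Brownian excursions, normalized by $\nu(\max\ge h)=1/h$.

Define a measure $\Lambda$ on paths $Z\ge0$ on $[0,1]$ as follows. Choose $\alpha,\beta,\beta'$ independently and uniformly, and let $I$ be the interval between $\beta$ and $\beta'$. From a starting point in $I$, run independent Brownian motions in both directions, reflected at $0$ inside $I$ and absorbed at $0$ outside it.

- If $\alpha\in I$, start from $Z(\alpha)=0$.
- If $\alpha\notin I$, start at the end of $I$ nearest to $\alpha$, with Lebesgue measure on the initial value. Keep only the paths absorbed before $\alpha$. Beyond $\alpha$ attach an excursion drawn from $\nu$, cut at the end of $[0,1]$.

In both cases put $U(\theta)=\int_\theta^1\mathrm{sgn}(\theta'-\alpha)Z(\theta')\,d\theta'$. Finally, let $\chi_\epsilon\ge0$ be the tent function on $[-\epsilon,\epsilon]$ with unit integral.

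**Result 3.** *For such a necklace, and every bounded Lipschitz function $F$ on $C[0,1]$ that vanishes near $0$,*

$$\lim_{L\to\infty}\sigma\sqrt L\,\langle F(U_L)\rangle=\mathcal N(F):=\lim_{\epsilon\to0}\int F(U)\,\chi_\epsilon(U(0))\,d\Lambda.\tag{14}$$

*Here $\mathcal N$ is a nonzero measure that does not depend on the law of the rings. At continuity points $\zeta>0$ of the limits,*

$$\sigma\sqrt L\,\mathrm{Prob}_L(s\ge\zeta\mu LK)\to\mathcal N\Big(\int_0^1U\ge\zeta\Big),\qquad\sigma\sqrt L\,\mathrm{Prob}_L(n_c\ge\zeta K)\to\mathcal N(\max U\ge\zeta).\tag{15}$$

*As $k\to\infty$,*

$$k^{1/3}\lim_{L\to\infty}\mathrm{Prob}_L(s\ge kL)\ \longrightarrow\ \frac9{14}\,\frac{(3\mu\bar r\bar m)^{1/3}}{\Gamma(1/3)}.\tag{16}$$

We begin the proof with the limits of the two walks, using Stone's method [14]. Run them at the ticks of a unit Poisson clock. The absorbed walk is then a time change of Brownian motion with clock $\sum_y\mathcal L(y)/2\rho(y)$, where $\mathcal L$ is local time. The reflected walk, with its states placed at $M(0),M(1),\dots$, is a time change of reflected Brownian motion with clock $\frac12\sum_y\mathcal L(M(y))$.

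Local time is continuous and $M(h)/h\to\bar m$. So after diffusive scaling the clocks converge, locally uniformly, to $\bar m/2$ and $1/(2\bar m)$ times the elapsed time. In both cases $Y/\sigma\sqrt L$ tends to standard Brownian motion, absorbed or reflected. The absorption time converges jointly with the path.

From $y_0\in\{1,2\}$, the absorbed walk reaches $h=\lceil\eta\sigma\sqrt L\rceil$ with probability $y_0/h$. By (7), its conditional mean time to do so is $O(\eta^2L)$. Letting $\eta\to0$, we see that $\sigma\sqrt L$ times its law tends to $y_0\nu$ on paths exceeding any fixed scaled height.

Paths that stay below $h$ collect area $K$ with probability at most $y_0\bar rhM(h)/K=O(\eta^2L^{-1/2})$. Therefore $\sigma\sqrt L\,\mathrm{Prob}(B_\infty\ge K)\to\nu(\text{area}\ge1)$. The area $a$ of Brownian motion from $y$ until it hits zero has density [15]

$$\frac{2^{1/3}}{3^{2/3}\Gamma(1/3)}\,y\,a^{-4/3}e^{-2y^3/9a},$$

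so $\nu(\text{area}\ge1)=6^{1/3}/\Gamma(1/3)$. Thus $k^{1/3}\,\mathrm{Prob}(B_\infty\ge k)\to(3\bar r\bar m)^{1/3}/\Gamma(1/3)$. Result 1 and $\langle|\alpha-\beta|^{1/3}\rangle=9/14$ give (16).

The difficulty in (14) is the constraint $u(v_0)=u(v_L)$, which we now relax. For integer $j$, let $u^j$ be the unique integer function with $u^j(v_0)=j$ and $u^j(v_L)=0$ that takes $D-\delta_x$ to a recurrent state $D'$. The difference $u^{j+1}-u^j$ is one firing of $v_0$, so $|u^j-u|\le|j|$.

Let $F$ vanish for $\|U\|<c_0$, and take $\epsilon<c_0/2$. By (9), $\|U_L\|\ge c_0/2$ has probability $O(L^{-1/2})$. Writing $U_L^j$ for the scaled $u^j$, we get

$$\sigma\sqrt L\,\langle F(U_L)\rangle=\frac{\sigma\sqrt L}K\sum_j\chi_\epsilon(j/K)\langle F(U_L^j)\rangle+O(\epsilon\,\mathrm{Lip}\,F)+o(1).\tag{17}$$

The sum over $D$ and $j$ is an unconstrained sum over solutions of (3), with break points $b$ for $D$ and $b'$ for $D'$. Each solution has weight $1/(VR\prod t_m)$, where $V$ is the number of sites. Call the cells $i,b,b'$ *special*, and suppose first that they are distinct. Fix the current at any junction between $b$ and $b'$, and solve (3) outwards from it.

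In each cell at least one of $D_m,D_m'$ is reduced at the outer terminal. By (F1), the other vector and the incoming current determine it and the outgoing current. After division by $t_m$, each cell thus contributes a probability kernel, except that cells $b$ and $b'$ carry the extra factors $r_b$ and $r_{b'}$. The current performs the reflected walk between $b$ and $b'$ and the absorbed walk outside. At special cells it jumps by at most $4$, since a break vector has total at most $3$.

Averaging the special cells, and summing over $x$ in cell $i$, gives a factor $\mu\bar r^2$. On regular chains $VR=(1+o(1))\mu\bar rL^2$. The first term on the right of (17) is therefore

$$L^{-3}\sum_{i,b,b'}J(i,b,b')+o(1),\tag{18}$$

provided $J$ is bounded. Here $J$ is the integral of $F(U)\chi_\epsilon(U(0))$ over these walks on regular chains, with counting measure on the initial current.

To bound $J$, observe that a contributing path has $\|U\|\ge c_0$, $|U(0)|\le c_0/2$ and $U(1)=0$. By (4), its current must exceed $c\sqrt L$ somewhere and be below $-c\sqrt L$ somewhere else. Neither walk can pass from one strict sign to the other. The change must occur at a special cell, where $|Y|\le4$. There are two cases.

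- The cell is $b$, $b'$, or lies between them. Starting the walks there shows that the total weight is $O(1)$.
- The change occurs only at cell $i$, which lies outside that interval. Start at the end of the interval nearest to $i$, with current $y$. By Kolmogorov's inequality, $|Y|\le4$ at $i$ has probability at most $\min(1,CL/y^2)$, and these bounds sum to $O(\sqrt L)$. Beyond $i$ the walk must reach $c\sqrt L$ in absolute value, which has probability $O(L^{-1/2})$.

So $J=O(1)$ for fixed $\epsilon$. The same estimates hold when special cells coincide. If $b=b'$ we start the walks from that cell, whose weight is at most $tr^2$ and has all moments. The $O(L^2)$ coincident triples can thus be dropped from (18).

Now let $(i,b,b')/L$ tend to distinct values $(\alpha,\beta,\beta')$. Paths with $|Y|\le4$ at $b$ contribute $o(1)$. To see this, start the walks at $b$. On the outer side the current reaches order $\sqrt L$ with probability $O(L^{-1/2})$. On the inner side, with probability tending to one, it is far from zero at the special cells up to and including $b'$. A later sign change at $i$ leads to a current of order $\sqrt L$ only with probability $O(L^{-1/2})$. The same applies at $b'$, so only sign changes at the source remain.

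If $\alpha\in I$, the current must cross the closed edge in the source cell. Fix that cell and $x$. By (F1) its kernel is doubly stochastic, so the net flow across every edge $\{y,y+1\}$ is the same. Averaged over a period $\kappa(H)$, this flow is the mean jump $\langle|D'|-|D|+1\rangle$. It equals $1$, because $D$ and $D'$ are each uniform over a period. All jumps are nonnegative, so the crossing transitions have total weight exactly $1$. They give a negative current on the left of the source and a positive one on the right. The limit is the first part of $\Lambda$.

If $\alpha\notin I$, the initial currents $y$ form a Riemann sum of mesh $1/\sigma\sqrt L$, whose tail is controlled by $CL/y^2$. Since the absorption time converges, arrival at the source with $0<|Y|\le4$ is negligible. The walk therefore arrives absorbed, and the source emits a current $y_0$ of mean $1$. The resulting factor $\nu/\sigma\sqrt L$ turns the sum into a Lebesgue integral. The limit is the second part of $\Lambda$.

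In both cases (4) and regularity turn the sums of the $d_m$ into the integral $U$. By bounded convergence, (18) tends to $\int F\chi_\epsilon(U(0))\,d\Lambda$. The left side of (17) does not depend on $\epsilon$. Hence, away from $0$, these measures are Cauchy in the bounded Lipschitz metric as $\epsilon\to0$. Their limit $\mathcal N$ satisfies (14), and it is nonzero by (13).

Finally, a wave that topples both terminals of a cell without the source topples the whole cell. On regular chains this gives $s=\mu\sum_mu(v_m)+O(n_cL^{2/3})$. Also $n_c=\max_mu(v_m)+O(|H_i|^2)$. Eq. (15) follows, and Result 3 is proved.

We turn to the multifractal description. A current divisible by many torsion orders has small $\rho$ and traps the walk. Such traps can make $M$ grow faster than linearly.

**Result 4.** *Consider a necklace with $\kappa=\infty$. Suppose that, along a sequence $L\to\infty$, we have $M(L^a)=L^{\psi(a)+o(1)}$ for $0\le a\le1$, with $\psi$ continuous. Let $a_*$ solve $a+\psi(a)=1$. Along this sequence,*

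$$\mathrm{Prob}_L\big(s\ge L^{1+2a+\psi(a)}\big)=L^{-a+o(1)}\qquad(0<a<a_*),\tag{19}$$

*and $\mathrm{Prob}_L(s\ge L^{2+a_*+\epsilon})=O(L^{-\infty})$ for every $\epsilon>0$. Consequently, for $q>0$,*

$$\frac{\log\langle s^q\rangle}{\log L}\to\max_{0\le a\le a_*}\big[q\,(1+2a+\psi(a))-a\big].\tag{20}$$

The upper bound in (19) is (9) with $h=L^a$. For the rest, take $h$ integer and let $M^*(h)=M(2h)-M(h)$. If $y$ divides $y'$ then $\rho(y')\le\rho(y)$. Each $y\le h$ has at least $h/2y$ multiples in $(h,2h]$, and the divisors of $y'$ sum to at most $y'(1+\log y')$. Therefore

$$M(h)\le4(1+\log2h)\,M^*(h).\tag{21}$$

Given $h$ and $S>0$, define $\Phi$ by $\Phi(0)=0$, $\Phi(1)=1$ and

$$\rho(y)\,[\Phi(y+1)-2\Phi(y)+\Phi(y-1)]=S^{-1}\Phi(y)1_{y>h}.$$

Dividing $\Phi(Y)$ by a factor $1+1/S$ for each step taken from above $h$ gives a martingale. The walk thus reaches a level $h'$ in at most $S$ such steps with probability at most $e\,y_0/\Phi(h')$. Summing the recursion twice gives

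$$\Phi(4h')\ge2h'M^*(h')\,\Phi(h')/S\qquad(h'\ge h).\tag{22}$$

Choose $a<a'<a_*$, $h=\lceil L^{a'}\rceil$ and $S=hM^*(h)/12$. The walk reaches $4h$ with probability $y_0/4h$. By (22), less than half of this comes from paths with at most $S$ steps above $h$. By (7), $\tau_{4h}>\ell$ has probability $o(1/h)$. Each step from above $h$ adds at least $h$ to the area.

With probability at least $c/h$, therefore, $A_\ell\ge hS\ge L^{2a'+\psi(a')-o(1)}$, where we used (21). For $k=5L^{2a+\psi(a)}$ the bracket in (12) tends to $1$, by (7). Letting $a'\downarrow a$ proves (19).

For the cutoff take $h=\lceil L^a\rceil$ with $a_*<a<1$, and $S=L$. By (21) and (22), each quadrupling of the level multiplies $\Phi$ by at least a fixed positive power of $L$. So the walk exceeds $4^jh$ within $L$ steps with probability $O(L^{-cj})$, for every fixed $j$. Otherwise $A_L=O(Lh)$ and $s=O(L^{2+a})$ on regular chains. This proves the cutoff. Integrating the tails gives (20), which at $q=1$ returns the exponent $2$ of the sum rule.

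All these regimes occur. Take $N'=1$, so that $\kappa(H)=N$, and let $\mathrm{Prob}(N=m)=e^{-\gamma(m)+o(m)}$ for $m\ge2$. Here $\gamma(0)=0$, and the slope of $\gamma$ lies between two positive constants. If $m(y)$ is the least integer not dividing $y$, then

$$1/\rho(y)=e^{\gamma(m(y))+o(m(y))}.$$

The number of $y\le h$ with $m(y)\ge m$ is $\lfloor h/\mathrm{lcm}(1,\dots,m-1)\rfloor$. By the prime number theorem, this least common multiple is $e^{m+o(m)}$.

If $\gamma(m)=\lambda m$ with $\lambda<1$, the $y$ with large $m(y)$ contribute uniformly little to $M(h)/h$. On the remaining $y$, the function $1/\rho$ is a uniform limit of periodic functions. So $M(h)/h$ converges, and Results 2 and 3 apply. By (6), Result 2 also applies to a plain chain whose bond multiplicities have this distribution.

If the slope of $\gamma$ is at least $1$, the same count gives $\log M(h)\le\gamma(\log h)+o(\log h)$. The largest $\mathrm{lcm}(1,\dots,m)$ below $h$ gives the matching lower bound. For $\gamma(m)=\lambda m$ with $\lambda\ge1$ we get $\psi(a)=\lambda a$ and $a_*=1/(1+\lambda)$. Together with the previous case, this establishes (2), in the sense of (13) and (19).

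More generally, take any $\psi$ with $\psi(0)=0$ and bounded slope at least $1$. Choose $m_j$ with $m_{j+1}/m_j\to\infty$, and set $\gamma'(m)=\psi'(m/m_j)$ on $(m_{j-1},m_j]$. Then (19) holds with this $\psi$ along $L=\lfloor e^{m_j}\rfloor$. A strictly concave $\psi$ gives a curved multifractal spectrum along this sequence, unlike the piecewise linear spectrum of (1).

We may also alternate $\psi(a)=a$ and $\psi(a)=2a$ for even and odd $j$. By (20), $\log\langle s^2\rangle/\log L$ then has the two limit points $9/2$ and $13/3$. The second moment of a finite sum of simple scaling forms, when finite, is a finite sum of powers of $L$ and has a single exponent. No such sum can reproduce the second moment of this chain.

Since $\kappa$ is finite whenever there are finitely many kinds of cells, the new behaviour needs cells of unbounded size, though they may be exponentially rare. Bounded disorder already suppresses the second term of (1) strongly: rings with $N'=1$ and all sizes from $2$ to $10$ give $\pi=1/2520$. We have not treated avalanche durations, or the fluctuations from one realization of the chain to another. It is also open whether the limit (14) holds for general cells.

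In summary, avalanches on decorated chains with independent cells are controlled by an integer martingale. Both scales of Ali and Dhar, $L$ and $L^2$, can carry positive probability only when the torsion orders of the cells have a finite common multiple. Without one, an undirected and deterministic sandpile in one dimension can have a power law with exponent $1/3$ and cutoff $L^{5/2}$, continuously varying exponents, or no finite combination of scaling forms.

**References**

[1] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990).

[2] L. P. Kadanoff, S. R. Nagel, L. Wu and S. Zhou, Phys. Rev. A **39**, 6524 (1989).

[3] P. Ruelle and S. Sen, J. Phys. A **25**, L1257 (1992).

[4] A. A. Ali and D. Dhar, arXiv:cond-mat/9412085; Phys. Rev. E **52**, 4804 (1995).

[5] A. A. Járai and R. Lyons, *Ladder sandpiles*, arXiv:0704.2913.

[6] J.-P. Eckmann, T. Nagnibeda and A. Perriard, J. Phys. A **56**, 175001 (2023); N. Kalinin and D. Rakhmankin, arXiv:2602.06383.

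[7] M. Matter and T. Nagnibeda, arXiv:1105.4036.

[8] D. Dhar and R. Ramaswamy, Phys. Rev. Lett. **63**, 1659 (1989); M. Stapleton and K. Christensen, arXiv:cond-mat/0512622.

[9] F. Cools, J. Draisma, S. Payne and E. Robeva, Adv. Math. **230**, 759 (2012); N. Pflueger, arXiv:2201.12316.

[10] B. Tóth and W. Werner, Probab. Theory Relat. Fields **111**, 375 (1998).

[11] E. V. Ivashkevich, D. V. Ktitarev and V. B. Priezzhev, Physica A **209**, 347 (1994).

[12] S. N. Majumdar and D. Dhar, Physica A **185**, 129 (1992); M. Baker and S. Norine, Adv. Math. **215**, 766 (2007).

[13] A. Fey, L. Levine and Y. Peres, J. Stat. Phys. **138**, 143 (2010).

[14] C. Stone, Illinois J. Math. **7**, 638 (1963).

[15] M. J. Kearney and S. N. Majumdar, J. Phys. A **38**, 4097 (2005).
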